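\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\ggo}{\mathfrak{g}}
\newcommand{\kg}{\mathfrak{k}}
\newcommand{\pg}{\mathfrak{p}}
\newcommand{\glg}{\mathfrak{gl}}
\newcommand{\hca}{\mathcal{H}}
\newcommand{\pca}{\mathcal{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Gl}{\mathrm{GL}}
\newcommand{\ip}{\langle\cdot,\cdot\rangle}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vp}{\varphi}
\newcommand{\ddt}{\tfrac{d}{dt}}
\newcommand{\dpar}{\tfrac{\partial}{\partial t}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
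\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Ricci flow and bracket flow]{A short proof of the equivalence between the homogeneous Ricci flow and the bracket flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lauret's theorem that the Ricci flow on a simply connected homogeneous space is equivalent to the bracket flow. The bracket and the inner product are both treated as variables. On the space of such pairs, the two flows are equivariant vector fields which differ by the infinitesimal action of the Ricci operator, and one application of the product rule converts either flow into the other.

The invariance of the space $\hca_{q,n}$ of homogeneous spaces under the bracket flow, a prerequisite in the original proof, becomes a consequence. Normalized flows are covered by the same argument.
\end{abstract}

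\maketitle

\tableofcontents

\section{Introduction}

The purpose of this paper is to simplify the proof of the main result of \cite{L3}, which allows one to study a homogeneous Ricci flow by evolving a Lie bracket in place of a metric. Our tool is the space of all pairs formed by a bracket and an inner product, with no compatibility required between them.

Let $(G/K,g_0)$ be a homogeneous space, with $G$ simply connected, $K$ connected, Lie bracket $\mu_0$ and reductive decomposition $\ggo=\kg\oplus\pg$. The $G$-invariant Ricci flow $g(t)$ starting at $g_0$ is described by a curve $\ip_t$ of inner products on $\pg$, the bracket being fixed. The \emph{bracket flow} fixes the inner product $\ip=\ip_0$ and moves the bracket. The two equations are
\begin{equation}\label{flows}
\ddt\ip_t=-2\Rc(\ip_t), \qquad\qquad
\ddt\mu=-\pi\left(\left[\begin{smallmatrix} 0&0\\ 0&\Ric_\mu\end{smallmatrix}\right]\right)\mu,
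\end{equation}
where $\pi$ is the natural action of endomorphisms on tensors. Lauret \cite[Theorem 3.3]{L3} proved that both solutions exist for the same times, and that there is a curve $h(t)\in\Gl(\pg)$, given by a linear ODE along either of them, such that
$$
\ip_t=\la h\cdot,h\cdot\ra, \qquad \mu(t)=\tilde h\mu_0(\tilde h^{-1}\cdot,\tilde h^{-1}\cdot), \qquad
\tilde h:=\left[\begin{smallmatrix} I&0\\ 0&h\end{smallmatrix}\right].
$$
Moreover, $\tilde h(t)$ integrates to an equivariant isometry from $(G/K,g(t))$ onto the homogeneous space defined by $\mu(t)$. The full statement is Theorem \ref{main} below.

The idea of our proof is as follows. The formula for the Ricci operator makes sense for any pair $x=(\mu,\beta)$ of a skew-symmetric bracket on $\ggo$ and an inner product on $\pg$. On the space of pairs, the equations \eqref{flows} are the vector fields
$$
F_0(x)=\big(0,\ \pi(\Ric_x)\beta\big), \qquad F_1(x)=\big(-\pi(\Ric_x)\mu,\ 0\big).
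$$
Both are $\Gl(\pg)$-equivariant, and $F_1(x)=F_0(x)-\pi(\Ric_x)x$. Hence, if $x'=F_0(x)$ and $h'=-h\Ric_x$, then
$$
(h\cdot x)'=h\cdot\big(F_0(x)-\pi(\Ric_x)x\big)=F_1(h\cdot x).
$$
With the opposite sign in the equation for $h$, the same line leads from $F_1$ to $F_0$. This removes the following parts of the original argument.

\begin{itemize}
\item In \cite[Lemma 3.2]{L3} one first shows, by a tangency argument and two ODE comparisons, that $\mu(t)$ defines a homogeneous space at all times. We do not need this beforehand. It follows from the equivalence, since homogeneity of a pair is preserved by the whole group $\Gl(\pg)$.

\item The proof of \cite[Theorem 3.3]{L3} then makes four more ODE comparisons, one for the inner product and one for the bracket in each direction. They are replaced by the line above.

\item In each direction of that proof, an isometry is needed between the two comparisons in order to relate the Ricci operators. Here the isometry is constructed once, at the end. The passage from one ODE to the other involves neither Lie groups nor the Jacobi identity.
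\end{itemize}

The bracket flow was used on nilpotent Lie groups in \cite{Gz,P,L1} and on unimodular $3$-dimensional ones in \cite{GP}. After \cite{L3}, the equivalence was extended to other geometric flows in \cite{L4}, to locally homogeneous spaces in \cite[Theorem 2.5]{BL}, to the generalized Ricci flow in \cite[Theorem 5.5]{FLS} and \cite{D}, and to twisted principal bundles in \cite{W}. As is pointed out in \cite{BL,W}, the curve $h(t)$ is an instance of Uhlenbeck's trick \cite{H}. The shortest account we know is Wood's \cite[Section 2.1]{W}. It covers the case of trivial isotropy, and differentiates separately the inner products of a moving frame, its structure constants and the pulled-back metric.

The principle that equivariant vector fields which differ by an infinitesimal group action have trajectories which differ by a curve in the group is known in equivariant dynamics; see Krupa \cite{Kr} and Lerman \cite[Section 2]{Le}. Our Lemma \ref{gauge} is Lerman's computation in the case of a linear action. The contribution of this paper is the observation that the Ricci flow and the bracket flow are related in this way once they are placed on the space of pairs.

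Section \ref{pairs} sets up that space and Section \ref{hrf} contains the proof, followed by the normalized case and an example. We take for granted only basic facts on ODEs, Lie groups and invariant metrics, together with the classical formula \eqref{Rc} for the Ricci tensor, which is already needed to define the bracket flow.

\section{The space of pairs}\label{pairs}

In this section we describe homogeneous spaces and their Ricci curvature in a way that does not single out an inner product.

\subsection{Varying brackets and inner products}
Throughout, $\ggo=\kg\oplus\pg$ is a real vector space with $\dim\kg=q$ and $\dim\pg=n$, and $\ip$ is a fixed inner product on $\pg$. The \emph{space of pairs} is the open set
$$
\pca:=\{(\mu,\beta):\beta\text{ is positive definite}\}\subset W:=(\Lambda^2\ggo^*\otimes\ggo)\oplus S^2\pg^*.
$$
The group $L:=\Gl(\kg)\times\Gl(\pg)\subset\Gl(\ggo)$ acts linearly on $W$, preserving $\pca$, by
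$$
f\cdot(\mu,\beta)=(f\cdot\mu,f\cdot\beta):=\big(f\mu(f^{-1}\cdot,f^{-1}\cdot),\ \beta(f^{-1}\cdot,f^{-1}\cdot)\big).
$$
An element $h\in\Gl(\pg)$ acts through $\tilde h=\left[\begin{smallmatrix} I&0\\ 0&h\end{smallmatrix}\right]\in L$. Accordingly, each $A\in\glg(\pg)$ is extended by zero on $\kg$, and the derivative of the action is $\pi(A)(\mu,\beta)=(\pi(A)\mu,\pi(A)\beta)$, where
$$
\pi(A)\mu=A\mu(\cdot,\cdot)-\mu(A\cdot,\cdot)-\mu(\cdot,A\cdot), \qquad
\pi(A)\beta=-\beta(A\cdot,\cdot)-\beta(\cdot,A\cdot).
$$

\begin{definition}\label{hom}
A pair $(\mu,\beta)\in\pca$ is \emph{homogeneous} if:
\begin{itemize}
\item[(h1)] $\mu$ is a Lie bracket with $\mu(\kg,\kg)\subset\kg$ and $\mu(\kg,\pg)\subset\pg$;
\item[(h2)] in the simply connected Lie group $G_\mu$ of $(\ggo,\mu)$, the connected Lie subgroup $K_\mu$ corresponding to $\kg$ is closed;
\item[(h3)] $\ad_\mu Z|_\pg$ is skew-symmetric with respect to $\beta$ for every $Z\in\kg$;
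\item[(h4)] $\ad_\mu Z|_\pg\neq0$ for every nonzero $Z\in\kg$.
\end{itemize}
\end{definition}

Since $K_\mu$ is connected, (h1) gives $\Ad(K_\mu)\subset L$, and (h3) says that $\beta$ is $\Ad(K_\mu)$-invariant. A homogeneous pair $x=(\mu,\beta)$ thus determines a $G_\mu$-invariant metric $g_x$ on $G_\mu/K_\mu$, whose value on the tangent space $\pg$ at the origin $o$ is $\beta$. The space of homogeneous spaces of \cite{L2,L3} is
$$
\hca_{q,n}=\{\mu:(\mu,\ip)\text{ is homogeneous}\},
$$
and for $\mu\in\hca_{q,n}$ we write $g_\mu:=g_{(\mu,\ip)}$.

The next statement is the version for pairs of \cite[Proposition 2.2]{L3}. Because the inner product moves along with the bracket, no condition on $f$ is needed.

\begin{proposition}\label{iso}
Let $x=(\mu,\beta)$ be homogeneous and let $f\in L$. Then $f\cdot x$ is homogeneous, and the isomorphism $\Phi:G_\mu\to G_{f\cdot\mu}$ with derivative $f$ induces an equivariant isometry
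$$
\vp:(G_\mu/K_\mu,g_x)\longrightarrow(G_{f\cdot\mu}/K_{f\cdot\mu},g_{f\cdot x}), \qquad d\vp|_o=f|_\pg.
$$
\end{proposition}

\begin{proof}
The map $f$ preserves $\kg$ and $\pg$ and carries $\mu,\beta$ to $f\cdot\mu,f\cdot\beta$, so (h1), (h3) and (h4) pass to $f\cdot x$. The isomorphism $\Phi$ exists because the groups are simply connected. From $f\kg=\kg$ we get $\Phi(K_\mu)=K_{f\cdot\mu}$. This gives (h2), and shows that $\vp(aK_\mu):=\Phi(a)K_{f\cdot\mu}$ is an equivariant diffeomorphism with $d\vp|_o=f|_\pg$. The metric $\vp^*g_{f\cdot x}$ is $G_\mu$-invariant and equals $\beta$ at $o$, so it is $g_x$.
\end{proof}

\subsection{Ricci curvature}
Let $x=(\mu,\beta)$ be homogeneous, let $\mu_\pg$ be the $\pg$-component of $\mu$, and let $\{X_i\}$ be a $\beta$-orthonormal basis of $\pg$. By \cite[7.38]{Bss}, the Ricci tensor of $g_x$ at $o$ is the symmetric bilinear form on $\pg$ given by
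\begin{equation}\label{Rc}
\begin{aligned}
\Rc_x(X,X)={}&-\tfrac12\sum_{i,j}\beta(\mu_\pg(X,X_i),X_j)^2+\tfrac14\sum_{i,j}\beta(\mu_\pg(X_i,X_j),X)^2\\
&-\tfrac12\tr\big((\ad_\mu X)^2\big)-\sum_i\tr(\ad_\mu X_i)\,\beta(\mu_\pg(X_i,X),X),
\end{aligned}
\end{equation}
with traces taken on $\ggo$.

We use \eqref{Rc} as the definition of $\Rc_x$ for \emph{every} $x\in\pca$, and define $\Ric_x\in\glg(\pg)$ by $\Rc_x=\beta(\Ric_x\cdot,\cdot)$. The basis enters \eqref{Rc} only through $\sum X_i\otimes X_i=\beta^{-1}$, so $\Ric_x$ is independent of the basis and smooth in $x$. The symmetry of $\Rc_x$ gives
\begin{equation}\label{piRic}
\pi(\Ric_x)\beta=-2\Rc_x.
\end{equation}
For $f\in L$, the basis $\{fX_i\}$ is orthonormal for $f\cdot\beta$, and no term of \eqref{Rc} changes when $x,X,X_i$ are replaced by $f\cdot x,fX,fX_i$. Therefore
\begin{equation}\label{equiv}
\Ric_{f\cdot x}=f\Ric_xf^{-1}, \qquad f\in L,\quad x\in\pca.
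\end{equation}
The operator $\Ric_\mu$ which appears in the bracket flow of \cite{L3} is $\Ric_{(\mu,\ip)}$. It is defined for all $\mu\in\Lambda^2\ggo^*\otimes\ggo$.

\section{Homogeneous Ricci flows}\label{hrf}

Fix $\mu_0\in\hca_{q,n}$, and put $x_0:=(\mu_0,\ip)$ and $(M,g_0):=(G_{\mu_0}/K_{\mu_0},g_{\mu_0})$. For $s\in\RR$, consider the smooth vector field on $\pca$ given at $x=(\mu,\beta)$ by
\begin{equation}\label{Fs}
F_s(x):=(0,-2\Rc_x)-s\,\pi(\Ric_x)x.
\end{equation}
Only $s=0$ and $s=1$ will be needed. By \eqref{equiv} and the identity $f\cdot(\pi(A)x)=\pi(fAf^{-1})(f\cdot x)$, these fields are equivariant:
\begin{equation}\label{Fequiv}
F_s(f\cdot x)=f\cdot F_s(x), \qquad f\in L.
\end{equation}

The maximal trajectory of $F_0$ starting at $x_0$ is $(\mu_0,\ip_t)$, where
\begin{equation}\label{RF}
\ddt\ip_t=-2\Rc_{(\mu_0,\ip_t)}, \qquad \ip_0=\ip.
\end{equation}
The group $\Ad(K_{\mu_0})\subset L$ fixes $x_0$, so by \eqref{Fequiv} and uniqueness for ODEs it fixes this trajectory pointwise. Each pair $(\mu_0,\ip_t)$ is therefore homogeneous, and defines a metric $g(t)$ on $M$. Invariant tensors are determined by their values at $o$, so $g(t)$ is the maximal $G_{\mu_0}$-invariant solution of the \emph{Ricci flow}
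$$
\dpar g(t)=-2\Rc(g(t)), \qquad g(0)=g_0.
$$
We write $\Ric(\ip_t):=\Ric_{(\mu_0,\ip_t)}$ for its Ricci operator at $o$.

\begin{remark}
Two complete Ricci flows with curvature bounded on compact time intervals coincide if they agree at one time (see \cite{CZ} for later times and \cite{Kts} for earlier ones). Any such flow through $g_0$ is thus $G_{\mu_0}$-invariant, so $g(t)$ is also the maximal solution in that class. This is not used below.
\end{remark}

\subsection{The bracket flow}
By \eqref{piRic}, the second component of $F_1$ vanishes:
$$
F_1(\mu,\beta)=\big(-\pi(\Ric_{(\mu,\beta)})\mu,\ 0\big).
$$
The maximal trajectory of $F_1$ starting at $x_0$ is therefore $(\mu(t),\ip)$, where $\mu(t)$ is the maximal solution, in the vector space $\Lambda^2\ggo^*\otimes\ggo$, of the \emph{bracket flow}
\begin{equation}\label{BF}
\ddt\mu=-\pi\left(\left[\begin{smallmatrix} 0&0\\ 0&\Ric_\mu\end{smallmatrix}\right]\right)\mu, \qquad \mu(0)=\mu_0.
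\end{equation}

\begin{lemma}\label{gauge}
Let $\sigma,s\in\RR$, and let $x(t)$ be a trajectory of $F_\sigma$ on an interval $J\ni0$. The solution of
$$
h'=(\sigma-s)\,h\Ric_{x(t)}, \qquad h(0)=I,
$$
is a curve $h:J\to\Gl(\pg)$, and $h(t)\cdot x(t)$ is a trajectory of $F_s$ on $J$.
\end{lemma}

\begin{proof}
Being a fundamental matrix of a linear ODE, $h$ is defined and invertible on all of $J$. The product rule, \eqref{Fs} and \eqref{Fequiv} give, in this order,
\[
(h\cdot x)'=h\cdot\big(x'+\pi(h^{-1}h')x\big)=h\cdot F_s(x)=F_s(h\cdot x).\qedhere
\]
\end{proof}

\begin{theorem}[Lauret {\cite[Lemma 3.2 and Theorem 3.3]{L3}}]\label{main}
The Ricci flow $g(t)$ and the bracket flow $\mu(t)$ have the same maximal interval of existence $(T_-,T_+)$. On this interval, the two problems
\begin{itemize}
\item[(i)] $\ddt h=-h\Ric(\ip_t)$, \quad $h(0)=I$,
\item[(ii)] $\ddt h=-\Ric_{\mu(t)}h$, \quad $h(0)=I$,
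\end{itemize}
have the same solution $h(t)\in\Gl(\pg)$, and it satisfies
\begin{itemize}
\item[(iii)] $\ip_t=\la h\cdot,h\cdot\ra$,
\item[(iv)] $\mu(t)=\tilde h\mu_0(\tilde h^{-1}\cdot,\tilde h^{-1}\cdot)$, where $\tilde h=\left[\begin{smallmatrix} I&0\\ 0&h\end{smallmatrix}\right]$.
\end{itemize}
Furthermore, $\mu(t)\in\hca_{q,n}$, and the isomorphism $G_{\mu_0}\to G_{\mu(t)}$ with derivative $\tilde h(t)$ induces an equivariant diffeomorphism $\vp(t):M\to G_{\mu(t)}/K_{\mu(t)}$ such that
$$
d\vp(t)|_o=h(t), \qquad g(t)=\vp(t)^*g_{\mu(t)}, \qquad t\in(T_-,T_+).
$$
\end{theorem}

\begin{proof}
Let $x(t)=(\mu_0,\ip_t)$ and $y(t)=(\mu(t),\ip)$ be the maximal trajectories of $F_0$ and $F_1$ starting at $x_0$. Lemma \ref{gauge}, with $(\sigma,s)=(0,1)$ and with $(\sigma,s)=(1,0)$, shows that each of their domains contains the other. For $(\sigma,s)=(0,1)$ the curve $h$ is the solution of (i), and uniqueness of the trajectory of $F_1$ gives
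$$
y(t)=h(t)\cdot x(t).
$$
The two components of this identity are (iv) and (iii). By \eqref{equiv} we have $h\Ric_x=\Ric_yh$, so $h$ is also the unique solution of (ii). Finally, $x(t)$ is homogeneous, and Proposition \ref{iso} applied to $x(t)$ and $f=\tilde h(t)$ gives the remaining assertions.
\end{proof}

We also recover the fact, noted in \cite{L3}, that only $\mu(t)|_{\pg\times\pg}$ evolves. Each $f\in\Ad(K_{\mu_0})$ fixes $x(t)$, so it commutes with $\Ric(\ip_t)$ by \eqref{equiv}, and then with $\tilde h$ by uniqueness in (i). Hence $\tilde h$ commutes with $\ad_{\mu_0}Z$ for $Z\in\kg$, and (iv) yields
$$
\ad_{\mu(t)}Z=\tilde h(\ad_{\mu_0}Z)\tilde h^{-1}=\ad_{\mu_0}Z.
$$

\subsection{Normalized flows}
Let $r(t)$ be a continuous function on an open interval containing $0$. The \emph{$r$-normalized} Ricci and bracket flows are
$$
\dpar g=-2\Rc(g)-2rg, \qquad
\ddt\mu=-\pi\left(\left[\begin{smallmatrix} 0&0\\ 0&\Ric_\mu+rI\end{smallmatrix}\right]\right)\mu.
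$$
Their equivalence (see \cite[Theorem 3.10]{L3}) requires no further computation.

\begin{theorem}
Theorem \ref{main} holds for the $r$-normalized flows starting at $g_0$ and $\mu_0$, with $r(t)I$ added to the Ricci operators in {\rm (i)} and {\rm (ii)}.
\end{theorem}

\begin{proof}
Replace $\Ric_x$ by $\Ric_x+r(t)I\in\glg(\pg)$ and $\Rc_x$ by $\Rc_x+r(t)\beta$. Identities \eqref{piRic} and \eqref{equiv} remain true. The fields $F_s$ now depend on time, but they are continuous and locally Lipschitz in $x$, so their trajectories are still unique. The arguments above apply without change.
\end{proof}

\subsection{Example in dimension $3$}
We illustrate Lemma \ref{gauge} on the family in $\hca_{1,3}$ studied in \cite[Section 3.4]{L3}, now with a variable inner product. Let $\kg=\RR Z$, let $\{X_1,X_2,X_3\}$ be an orthonormal basis of $(\pg,\ip)$, and consider the pairs with $\beta=\diag(u,v,v)$ and nonzero brackets
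$$
\mu(Z,X_2)=X_3, \qquad \mu(Z,X_3)=-X_2, \qquad \mu(X_2,X_3)=aX_1+bZ.
$$
In terms of $\xi:=a^2u/v^2$ and $\eta:=b/v$, formula \eqref{Rc} gives
$$
\Ric_{(\mu,\beta)}=\diag\big(\tfrac12\xi,\ \eta-\tfrac12\xi,\ \eta-\tfrac12\xi\big).
$$
The field $F_s$ is tangent to this family, where it reads
\begin{align*}
a'&=s\,(2\eta-\tfrac32\xi)\,a, & u'&=-(1-s)\,\xi\,u,\\
b'&=s\,(2\eta-\xi)\,b, & v'&=-(1-s)(2\eta-\xi)\,v.
\end{align*}
For $s=0$ only the inner product moves, and for $s=1$ only the bracket does. For every $s$,
$$
\xi'=(4\eta-3\xi)\,\xi, \qquad \eta'=(2\eta-\xi)\,\eta,
$$
so the evolution of the curvature does not depend on $s$. The initial value $a=b=u=v=1$ is a round $3$-sphere. In this case $(T_-,T_+)=(-\infty,1)$, the Ricci flow is $\ip_t=(1-t)\ip$, and $h(t)=\sqrt{1-t}\,I$ carries it to the bracket flow $a=(1-t)^{-1/2}$, $b=(1-t)^{-1}$.

\end{document}
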